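# Splitting labels: cut-free calculi for propositional and modal team logic, and the exact cost of tensor disjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbero, Girlando, Müller and Yang gave labelled sequent calculi for four downward-closed team logics over finitely many atoms. We give one calculus that works for any set of atoms and needs no intersection labels. It has at most two premises per rule, syntactic cut elimination and terminating proof search. It also covers Boolean negation and extends to full modal team logic. Finally, we determine the complexity of the two tensor logics: validity for formulas with at most $t\ge1$ tensors is complete for level $\Pi_{2t}$ of the exponential hierarchy.

## 1. Previous work and new results

We write $\otimes$ for tensor disjunction, $\sqcup$ for global (inquisitive) disjunction and $\sim$ for Boolean negation. The logic InqB has the connectives $\bot,\wedge,\sqcup,\to$, and PID adds dependence atoms. Adding $\otimes$ gives InqB$_\otimes$ and PID$_\otimes$.

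**Calculi.** Barbero, Girlando, Müller and Yang [1] give two families of calculi for these four logics over a finite set $P$ of atoms.

- The calculi $\mathcal G(L)$ have boundedly many premises per rule and admit cut. To handle $\otimes$ they use intersection labels and a rule *fin* that introduces $2^{|P|}$ variables.
- The calculi $\mathcal G^\star(L)$ have terminating proof search. Their root label has size $2^{|P|}$, and their rules can have doubly exponentially many premises.

The problems left open in [1] include allowing infinitely many atoms with $\otimes$, removing intersection labels, and treating implication-free, union-closed and modal logics.

Earlier labelled calculi for InqB appear in [2, 3, 4]; the thesis [3] also treats intuitionistic and modal inquisitive logics. For downward-closed logics without implication there is a deep-inference calculus [5]. There are also propositional and modal tableaux whose root label grows with the formula [6]. Full propositional and modal team logic have Hilbert systems [7]. I know of no earlier analytic sequent calculus for these last two logics.

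**Complexity.** For propositional dependence logic, which lacks $\to$, validity is NEXP-complete [8] and entailment is $\Pi_2^{\rm EXP}$-complete [9]. With $\sim$, validity is AEXP(poly)-complete [10]. Here $\Pi_k^{\rm EXP}$ is alternating time $2^{n^{O(1)}}$ with $k$ quantifier blocks, the first universal, and AEXP(poly) allows polynomially many blocks. These results place InqB$_\otimes$ and PID$_\otimes$ between $\Pi_2^{\rm EXP}$ and AEXP(poly).

We prove three theorems.

**Theorem 1.** Let $P$ be any set of atoms. The calculus GS of §3 has one axiom scheme and eleven rules, each with at most two premises. It does not depend on $|P|$ and has no intersection labels, relational atoms or order rules. For the full language, including $\sim$, the following hold.

- **(a)** A sequent is derivable iff it is valid. For any set $\Phi$ of formulas, $\Phi\models\varphi$ iff $x:\Phi_0\Rightarrow x:\varphi$ is derivable for some finite $\Phi_0\subseteq\Phi$.
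- **(b)** Label substitution, weakening and contraction are height-preserving admissible. All rules are height-preserving invertible. Cut can be eliminated syntactically.
- **(c)** A root-first search without backtracking terminates on every sequent, giving a derivation or a finite countermodel. It uses only subformulas of the root and literals over the atoms of the root.

By (c), every fragment has a complete calculus, consisting of the axiom, the rule *sep* and the rules for its own connectives. This includes the four logics of [1], propositional dependence logic and a union-closed logic (§4).

**Theorem 2.** Full modal team logic has a sound and complete cut-free calculus GSM. It has five additional rules, each with at most two premises. Weakening, contraction and cut are admissible, and Theorem 1(c) holds for GSM.

**Theorem 3.** Let $L$ be InqB$_\otimes$ or PID$_\otimes$, over countably infinitely many atoms.

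- **(a)** For each $t\ge1$, validity of $L$-formulas with at most $t$ occurrences of $\otimes$ is $\Pi_{2t}^{\rm EXP}$-complete. For $t=0$ it is PSPACE-complete.
- **(b)** Validity in $L$ is AEXP(poly)-complete.
- **(c)** Alternating proof search in GS attains the bound in (b) if cuts on formulas $x:\bot$ are allowed.

The case $t=0$ follows easily from known results and is included for comparison. Cut admissibility for GSM is proved semantically.

Labels that are finite sets of variables occur in [1, 4, 6], where each variable denotes one valuation or world. The new device here is that variables denote arbitrary teams, and rules split them throughout the sequent.

## 2. Semantics

The *basic* formulas are $p$, $\bar p$ and $\bot$, for $p\in P$. *Compound* formulas are built with $\wedge,\sqcup,\otimes,\to,\sim$. A team is a set $T\subseteq 2^P$ of valuations. Satisfaction is defined as follows.

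- $T\models p$ iff $v(p)=1$ for all $v\in T$, and $T\models\bar p$ iff $v(p)=0$ for all $v\in T$.
- $T\models\bot$ iff $T=\emptyset$.
- $\wedge,\sqcup,\sim$ are Boolean "and", "or", "not", evaluated at $T$.
- $T\models\varphi\otimes\psi$ iff $T=U_1\cup U_2$ for some $U_1\models\varphi$ and $U_2\models\psi$.
- $T\models\varphi\to\psi$ iff every $U\subseteq T$ that satisfies $\varphi$ satisfies $\psi$.

Put $\neg\varphi:=\varphi\to\bot$. We identify the dependence atom ${=}(p)$ with $p\sqcup\bar p$, and ${=}(q_1,\dots,q_k,p)$ with ${=}(q_1)\to{=}(q_2,\dots,q_k,p)$. The proper subformulas of a dependence atom are thus dependence atoms and literals.

We use two standard facts, both proved by induction on formulas. Formulas without $\sim$ are *downward closed*: they are preserved under subteams. All formulas are *local*: whether $T\models\varphi$ depends only on the restriction of $T$ to the atoms of $\varphi$.

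## 3. The calculus GS

A *label* is a finite, possibly empty, set of variables. We write $x$ for $\{x\}$. A *sequent* $S=(\Gamma\Rightarrow\Delta)$ consists of two finite multisets of labelled formulas $\pi:\varphi$. The sum $S+X$ of two sequents is their sidewise union. We write $S\subseteq S_1$ if every member of $S$ occurs on the same side of $S_1$, ignoring multiplicities.

An *interpretation* $I$ assigns a team to each variable. Put $I(\pi)=\bigcup_{x\in\pi}I(x)$, and call $\pi:\varphi$ true if $I(\pi)\models\varphi$. We say $I$ *falsifies* $S$ if all of $\Gamma$ is true and all of $\Delta$ is false. A sequent is *valid* if no interpretation falsifies it.

A *substitution* $\theta$ maps variables to labels and acts on labels by $\pi\theta=\bigcup_{x\in\pi}x\theta$.

To *split* $\pi$, choose distinct fresh variables $x',x''$ for each $x\in\pi$ and substitute $\{x',x''\}$ for $x$. The result on a sequent or label is written $S^\pi$ or $\lambda^\pi$. For $\sigma\subseteq\pi$ put $\sigma'=\{x':x\in\sigma\}$, and define $\sigma''$ likewise.

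**Axiom.** For basic $a$ put
$$\Gamma(a)=\bigcup\{\sigma : (\sigma:a)\in\Gamma\},\qquad \mathrm{Null}(S)=\Gamma(\bot)\cup\bigcup_p\big(\Gamma(p)\cap\Gamma(\bar p)\big).$$
Members of $\mathrm{Null}(S)$ are called *null*. The sequent $S$ is an axiom if $\Delta$ contains some $\pi:a$ with $a$ basic and $\pi\subseteq\Gamma(a)\cup\mathrm{Null}(S)$.

**Rules.** Every rule has conclusion $S$. Its principal formula must occur in $S$, on the left for an L-rule and on the right for an R-rule.

| Rule | Principal formula | Premises |
|---|---|---|
| $\wedge$L | $\pi:\varphi\wedge\psi$ | $S+(\pi:\varphi,\ \pi:\psi\Rightarrow)$ |
| $\wedge$R | $\pi:\varphi\wedge\psi$ | $S+(\Rightarrow\pi:\varphi)$ and $S+(\Rightarrow\pi:\psi)$ |
| $\sqcup$L | $\pi:\varphi\sqcup\psi$ | $S+(\pi:\varphi\Rightarrow)$ and $S+(\pi:\psi\Rightarrow)$ |
| $\sqcup$R | $\pi:\varphi\sqcup\psi$ | $S+(\Rightarrow\pi:\varphi,\ \pi:\psi)$ |
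| $\sim$L | $\pi:{\sim}\varphi$ | $S+(\Rightarrow\pi:\varphi)$ |
| $\sim$R | $\pi:{\sim}\varphi$ | $S+(\pi:\varphi\Rightarrow)$ |
| $\to$L | $\pi:\varphi\to\psi$ | $S+(\Rightarrow\sigma:\varphi)$ and $S+(\sigma:\psi\Rightarrow)$, where $\sigma\subseteq\pi$ |
| $\to$R | $\pi:\varphi\to\psi$ | $S^\pi+(\pi':\varphi\Rightarrow\pi':\psi)$ |
| $\otimes$L | $\pi:\varphi\otimes\psi$ | $S^\pi+(\pi':\varphi,\ \pi'':\psi\Rightarrow)$ |
| $\otimes$R | $\pi:\varphi\otimes\psi$ | $S+(\Rightarrow\sigma:\varphi)$ and $S+(\Rightarrow\tau:\psi)$, where $\sigma\cup\tau=\pi$ |
| sep | none | $S^\pi+(\pi':p,\ \pi'':\bar p\Rightarrow)$, for any label $\pi$ and atom $p$ |

Every premise has the form $S\theta+X$, where $\theta$ is the identity or a splitting. We call the members of $X$ the *new* formulas. The rule sep is a team analogue of the atomic excluded-middle rule of [11].

**Example.** To derive $\Rightarrow x:p\otimes\neg p$, apply sep to obtain
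$$x':p,\ x'':\bar p\Rightarrow\{x',x''\}:p\otimes\neg p.$$
Apply $\otimes$R with $\sigma=x'$ and $\tau=x''$. The first premise is an axiom. In the second, $\to$R gives $y:p$ on the left and $y:\bot$ on the right, where $y$ is a copy of $x''$. Since $y$ is null, this is an axiom too.

This takes three inferences for every $P$. In contrast, *fin* cannot be dropped from the calculi of [1].

**Proposition 4.** In $\mathcal G(\mathrm{InqB}_\otimes)$ and $\mathcal G(\mathrm{PID}_\otimes)$, every derivation of $\Rightarrow x:p\otimes\neg p$ uses *fin*, and so contains at least $2^{|P|}$ variables.

*Proof.* Take $\mathbb N$ as the set of worlds, with all atoms true exactly at the even numbers. Admit only finite and cofinite teams, both as values of labels and in the clauses for $\otimes$ and $\to$.

These teams include $\emptyset$ and all singletons, and are closed under $\cup$ and $\cap$. Downward closure holds among them. Hence every axiom and rule of [1, Figure 2] other than *fin* is sound for this semantics. But $\mathbb N\models p\otimes\neg p$ would require the set of even numbers to be a team. ∎

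### Soundness and structural properties

**Lemma 5.** Derivable sequents are valid.

*Proof.* If $\Gamma$ is true under $I$, then null variables denote $\emptyset$ and variables in $\Gamma(a)$ satisfy $a$. Basic formulas hold in $\emptyset$ and are closed under unions. So axioms are valid.

Suppose $I$ falsifies the conclusion of a rule. If the rule does not split, $I$ falsifies a premise by the corresponding semantic clause. Otherwise choose $U_1,U_2$ with $U_1\cup U_2=I(\pi)$ as follows.

- For $\to$R, $U_1$ is a subteam satisfying $\varphi$ but not $\psi$, and $U_2=I(\pi)$.
- For $\otimes$L, they witness $\varphi\otimes\psi$.
- For sep, they are the parts of $I(\pi)$ where $p$ is true and false.

Put $J(x')=I(x)\cap U_1$ and $J(x'')=I(x)\cap U_2$ for $x\in\pi$, and let $J=I$ elsewhere. Then $J(\pi')=U_1$, $J(\pi'')=U_2$, and $J(\lambda^\pi)=I(\lambda)$ for every label $\lambda$ of $S$. So $J$ falsifies the premise. ∎

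**Lemma 6.** If $S$ has a derivation of height at most $h$ and $S\theta\subseteq S_1$, then so does $S_1$.

*Proof.* Induct on $h$. The substitution $\theta$ maps the sets $\Gamma(a)$ and $\mathrm{Null}(S)$ into the corresponding sets of $S_1$, so it preserves axioms. It also preserves inclusions and unions of labels, which handles the rules that do not split.

Suppose the last rule splits $\pi$. Apply the same rule to $S_1$, splitting $\rho=\pi\theta$. Define a substitution $\eta$ by
$$x'\eta=(x\theta)',\quad x''\eta=(x\theta)''\quad(x\in\pi),\qquad y\eta=(y\theta)^\rho\quad\text{for all other }y.$$
Then $\pi'\eta=\rho'$, $\pi''\eta=\rho''$, and $\lambda^\pi\eta=(\lambda\theta)^\rho$ for every label $\lambda$ of $S$. So $\eta$ maps the old premise into the new one, and the induction hypothesis applies. ∎

Substitution, weakening and contraction are instances of Lemma 6. So is invertibility, because every premise has the form $S\theta+X$. The next lemma completes Theorem 1(b); cut with different contexts follows from it by weakening.

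**Lemma 7.** Let $E=\pi:\varphi$. Derivations $\mathcal D_1$ of $S+(\Rightarrow E)$ and $\mathcal D_2$ of $S+(E\Rightarrow)$ can be transformed into a derivation of $S$.

*Proof.* Induct on the size of $\varphi$, with a subinduction on the sum of the two heights.

Suppose $\mathcal D_1$ ends in a rule with a premise $S\theta+X+(\Rightarrow E\theta)$. Lemma 6 turns $\mathcal D_2$ into a derivation of $S\theta+X+(E\theta\Rightarrow)$ of no greater height. The subinduction then gives:

$$S\theta+X\text{ is derivable.}\tag{$*$}$$

The same holds for each premise of the last rule of $\mathcal D_2$. If either last rule is sep or has its principal formula in $S$, apply it to the sequents $(*)$ to obtain $S$. So assume that each $\mathcal D_i$ is an axiom or has $E$ principal.

*Case 1: $\varphi$ is basic.* Then both derivations are axioms. By the first, either $S$ is an axiom or $\pi\subseteq\Gamma(\varphi)\cup\mathrm{Null}(S)$. In the latter case, adding $E$ on the left changes none of the sets $\Gamma(a)\cup\mathrm{Null}(S)$. Since $S+(E\Rightarrow)$ is an axiom, so is $S$.

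*Case 2: $\varphi$ is compound.* If either derivation is an axiom, so is $S$. Otherwise $E$ is principal in both.

- For $\wedge,\sqcup,\sim$, the sequents $(*)$ give $S$ by weakening and cuts on immediate subformulas.
- For $\varphi=\psi\to\chi$, they are $S+(\Rightarrow\sigma:\psi)$, $S+(\sigma:\chi\Rightarrow)$ and $S^\pi+(\pi':\psi\Rightarrow\pi':\chi)$. In the last, substitute $x'\mapsto\{x\}\cap\sigma$ and $x''\mapsto\{x\}$. This gives $S+(\sigma:\psi\Rightarrow\sigma:\chi)$. Two smaller cuts give $S$.
- For $\varphi=\psi\otimes\chi$, they are $S+(\Rightarrow\sigma:\psi)$, $S+(\Rightarrow\tau:\chi)$ and $S^\pi+(\pi':\psi,\pi'':\chi\Rightarrow)$. In the last, substitute $x'\mapsto\{x\}\cap\sigma$ and $x''\mapsto\{x\}\cap\tau$. This gives $S+(\sigma:\psi,\tau:\chi\Rightarrow)$. Two smaller cuts give $S$. ∎

## 4. Proof search and completeness

Let $Q$ be the finite set of atoms of the root sequent.

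**Stage 1: colouring.** For each $p\in Q$ in turn, apply sep to the set of all variables of the current sequent. Each resulting variable $x$ gets a *colour* $s_x\in 2^Q$, which records the copy it came from at each step. Thus:

**(C1)** For $p\in Q$, if $s_x(p)=1$ then $x\in\Gamma(p)$, and if $s_x(p)=0$ then $x\in\Gamma(\bar p)$.

In later splittings both copies inherit the colour, so (C1) persists. Let $\mathcal C=2^Q$ be the set of colours. For $A\subseteq\mathcal C$, let $\pi[A]$ be the set of members of $\pi$ whose colour is in $A$. The operation $\pi\mapsto\pi[A]$ commutes with all later splittings.

**Stage 2: decomposition.** Each branch carries a list of pending formulas, initially all compound members of the sequent. Splittings act on this list as well. While the list is nonempty, remove one formula and process it as follows.

- For $\pi:\varphi\to\psi$ on the left, apply $\to$L with $\sigma=\pi[A]$ for every $A\subseteq\mathcal C$ in turn, on all resulting branches.
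- For $\pi:\varphi\otimes\psi$ on the right, apply $\otimes$R in the same way, with $(\sigma,\tau)=(\pi[A],\pi[B])$ for all $A,B$ such that $A\cup B=\mathcal C$.
- For any other formula, apply its rule once.

Then add the new compound formulas to the list.

On each branch, processing replaces one pending formula by finitely many smaller ones. The multiset order is well founded, so every branch is finite. By König's lemma the tree is finite. It contains only subformulas of the root and literals over $Q$.

If all leaves are axioms, we have a derivation. Otherwise let $L=(\Gamma\Rightarrow\Delta)$ be a leaf that is not an axiom. Every compound member of $L$ is the image of a processed formula under splittings. Splittings preserve inclusions, unions and the operations $\pi[A]$. Hence:

- **(S1)** For each $\wedge$-, $\sqcup$- or $\sim$-formula in $L$, the new formulas of some premise of its rule are in $L$.
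- **(S2)** If $\pi:\varphi\to\psi$ is in $\Delta$, then for some $\sigma\subseteq\pi$, $\sigma:\varphi$ is in $\Gamma$ and $\sigma:\psi$ is in $\Delta$.
- **(S3)** If $\pi:\varphi\otimes\psi$ is in $\Gamma$, then for some $\sigma,\tau$ with $\sigma\cup\tau=\pi$, both $\sigma:\varphi$ and $\tau:\psi$ are in $\Gamma$.
- **(S4)** If $\pi:\varphi\to\psi$ is in $\Gamma$, then for every $A$, either $\pi[A]:\varphi$ is in $\Delta$ or $\pi[A]:\psi$ is in $\Gamma$.
- **(S5)** If $\pi:\varphi\otimes\psi$ is in $\Delta$ and $A\cup B=\mathcal C$, then $\pi[A]:\varphi$ or $\pi[B]:\psi$ is in $\Delta$.

Regard colours as valuations, with value 0 outside $Q$. Define the *canonical interpretation* by $I_L(x)=\emptyset$ if $x$ is null, and $I_L(x)=\{s_x\}$ otherwise.

**Lemma 8.** $I_L$ falsifies $L$.

*Proof.* Induct on formulas. Let $a$ be basic over $Q$ and let $x$ be non-null. By (C1), $\{s_x\}\models a$ iff $x\in\Gamma(a)$. So the basic members of $\Gamma$ are true. If $\pi:a$ is in $\Delta$, then $\pi$ has a non-null member outside $\Gamma(a)$, because $L$ is not an axiom. So $\pi:a$ is false.

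The cases covered by (S1)–(S3) follow directly from the induction hypothesis.

For an implication in $\Gamma$, every $U\subseteq I_L(\pi)$ equals $I_L(\pi[U])$. So (S4) shows that the implication is true.

For a tensor in $\Delta$, let $I_L(\pi)=U_1\cup U_2$. Put $A=U_1\cup(\mathcal C\setminus I_L(\pi))$ and $B=U_2$. Then $A\cup B=\mathcal C$, $I_L(\pi[A])=U_1$ and $I_L(\pi[B])=U_2$. By (S5), $U_1\not\models\varphi$ or $U_2\not\models\psi$. ∎

If $\theta$ is the composite of the splittings on the branch, then $x\mapsto I_L(x\theta)$ falsifies the root. With Lemma 5, this proves Theorem 1(c) and the first sentence of Theorem 1(a).

**Infinite sets of premises.** It remains to check compactness. For finite $Q\subseteq P$ and $s\in2^Q$, take a classical propositional variable $e_s$, read as "some member of the team extends $s$". For finite $Q'\supseteq Q$ impose
$$e_s\leftrightarrow\bigvee\{e_{s'}:s'\in2^{Q'}\text{ extends }s\}.$$
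Every team determines an assignment satisfying these constraints.

Conversely, given such an assignment, let $T$ consist of the valuations $v$ such that $e_s$ is true for every finite restriction $s$ of $v$. By compactness of $2^P$, every $s$ with $e_s$ true extends to a member of $T$. So $T$ determines the given assignment.

By locality, each team formula is equivalent to a Boolean combination of finitely many $e_s$. Classical compactness therefore gives compactness of $\models$. This completes Theorem 1. ∎

**Union-closed logics.** Inclusion and independence atoms are definable in our language, so Theorem 1 covers them. One can also stay inside a union-closed language. The might operator of [12] is $\triangledown\varphi:=\bot\sqcup{\sim}(\varphi\to\bot)$. Composing our rules gives the following premises for a principal formula $\pi:\triangledown\varphi$.

- $\triangledown$L: $S+(\pi:\bot\Rightarrow)$ and $S^\pi+(\pi':\varphi\Rightarrow\pi':\bot)$.
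- $\triangledown$R: $S+(\Rightarrow\pi:\bot,\ \sigma:\varphi)$ and $S+(\sigma:\bot\Rightarrow\pi:\bot)$, where $\sigma\subseteq\pi$.

In Stage 2, process the three connectives of the definition consecutively. The two intermediate formulas are never principal again and can be erased. So the axiom, sep and the rules for $\wedge,\otimes,\triangledown$ are complete for the union-closed logic with these connectives.

## 5. Modal team logic

Teams are now sets of worlds of a Kripke model $(W,R,V)$. Write $R[T]$ for the set of successors of members of $T$. We add the usual clauses:

- $T\models\Box\varphi$ iff $R[T]\models\varphi$.
- $T\models\Diamond\varphi$ iff $U\models\varphi$ for some $U\subseteq R[T]$ that contains a successor of every $w\in T$.

### The calculus GSM

Fix a depth $D$. A sequent now includes a finite forest on its variables, with roots at level 0 and all levels at most $D$. Write $\pi^+$ for the set of children of members of $\pi$. In $\pi:\varphi$, the label must lie in a single level $d$, and $\varphi$ must have modal depth at most $D-d$.

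The antecedent may also contain *facts* $x\triangleright\tau$, where $\tau\subseteq x^+$. We say that $\sigma$ *covers* $\rho$ if every $x\in\rho$ has a fact $x\triangleright\tau$ in $\Gamma$ with $\tau\subseteq\sigma$.

An interpretation in a Kripke model must satisfy $I(x^+)=R[I(x)]$ for all $x$ of level less than $D$. The fact $x\triangleright\tau$ is true if every world in $I(x)$ has a successor in $I(\tau)$.

For finite $\Phi$, the entailment $\Phi\models\varphi$ is expressed by $x_0:\Phi\Rightarrow x_0:\varphi$ over the chain $x_0,\dots,x_D$, where $D$ bounds the modal depths. Indeed, every team $T$ gives an interpretation $I(x_i)=R^i[T]$.

Splitting a label $\pi$ within one level now duplicates subtrees. Each tree rooted at some $x\in\pi$ is replaced by a primed and a double-primed copy, both attached to the parent of $x$ if there is one. In all labels, each duplicated variable $y$ is replaced by $y',y''$; call this substitution $\theta$. A fact $y\triangleright\tau$ becomes the pair $y'\triangleright\tau'$, $y''\triangleright\tau''$ if $y$ is duplicated, and becomes $y\triangleright\tau\theta$ otherwise. The result is again written $S^\pi$. By construction:

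**(F)** $(\lambda\theta)^+=(\lambda^+)\theta$, and if $\sigma$ covers $\rho$ then $\sigma\theta$ covers $\rho\theta$.

The set $\mathrm{Null}(S)$ is the least set that contains the null variables of §3 and satisfies two closure conditions:

- children of null variables are null;
- if $x\triangleright\tau$ is in $\Gamma$ and all members of $\tau$ are null, then $x$ is null.

GSM consists of the axiom and rules of GS, read with these definitions, and the following rules. Children are computed in the conclusion $S$.

| Rule | Principal formula | Premises |
|---|---|---|
| $\Box$L | $\pi:\Box\varphi$ | $S+(\pi^+:\varphi\Rightarrow)$ |
| $\Box$R | $\pi:\Box\varphi$ | $S+(\Rightarrow\pi^+:\varphi)$ |
| $\Diamond$L | $\pi:\Diamond\varphi$ | $S^\sigma+(\{x\triangleright(x^+)'\}_{x\in\pi},\ \sigma':\varphi\Rightarrow)$, where $\sigma=\pi^+$ |
| $\Diamond$R | $\pi:\Diamond\varphi$ | $S+(\Rightarrow\sigma:\varphi)$ and $S+(\Rightarrow\rho:\bot)$, where $\rho\subseteq\pi$, $\sigma\subseteq\pi^+$ and $\sigma$ covers $\pi\setminus\rho$ |
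| msep | none | $S^\pi+(\{x'\triangleright(\sigma\cap x^+)'\}_{x\in\pi},\ \sigma'':\bot\Rightarrow)$, where $\pi$ has level less than $D$ and $\sigma\subseteq\pi^+$ |

### Soundness

If $\Gamma$ is true, null variables still denote $\emptyset$. So axioms are valid.

Let $I$ falsify $S$. Suppose that for each $x$ in the label being split we have chosen $J(x')$ and $J(x'')$ with union $I(x)$. Extend $J$ down the duplicated trees: for a child $y$ of a duplicated variable $z$, put
$$J(y')=I(y)\cap R[J(z')],\qquad J(y'')=I(y)\cap R[J(z'')].$$
Let $J=I$ elsewhere.

Since $I(y)\subseteq R[I(z)]$, induction on the level gives $J(y')\cup J(y'')=I(y)$. Also
$$J((z')^+)=I(z^+)\cap R[J(z')]=R[J(z')],$$
and likewise for $z''$. So $J$ is an interpretation, and $J(\lambda\theta)=I(\lambda)$ for all old labels $\lambda$. Facts stay true, since a successor in $I(\tau)$ of a world in $J(z')$ lies in $J(\tau')$, and likewise for $z''$. Thus $J$ falsifies the split sequent.

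It remains to make the initial choices. For the rules of GS, choose as in Lemma 5.

- For $\Diamond$L, let $U$ witness $I(\pi)\models\Diamond\varphi$. For $y\in\sigma=\pi^+$ put $J(y')=I(y)\cap U$ and $J(y'')=I(y)$. Then $J(\sigma')=U$. The new facts hold because $J((x^+)')=R[I(x)]\cap U$.
- For msep, let $J(x')$ consist of the worlds of $I(x)$ that have a successor in $I(\sigma\cap x^+)$, and let $J(x'')$ be the rest of $I(x)$. Then the new facts hold and $J(\sigma'')=\emptyset$.

The $\Box$ rules are sound because $I(\pi^+)=R[I(\pi)]$. For $\Diamond$R, if $\Gamma$, $\sigma:\varphi$ and $\rho:\bot$ are true, then $I(\sigma)$ witnesses $I(\pi)\models\Diamond\varphi$.

### Search and completeness

**Stage 1.** Colour the levels in the order $d=D,D-1,\dots,0$. Copies of coloured variables always inherit their colour.

At level $d$, first apply sep to the whole level for each $p\in Q$. If $d<D$, then for each colour $c$ of level $d+1$ apply msep to the whole level $d$, with $\sigma$ the set of all variables of colour $c$.

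Give each resulting variable $x$ of level $d$ the colour $(d,s_x,C_x)$. Here $s_x$ is as before, and $C_x$ is the set of colours $c$ such that $x$ came from a primed copy in the step for $c$. At level $D$, $C_x=\emptyset$. Then (C1) holds, together with:

- **(C2)** For each $c\in C_x$ there is a fact $x\triangleright\tau$ in $\Gamma$ such that all members of $\tau$ have colour $c$.
- **(C3)** Each child of $x$ whose colour is not in $C_x$ belongs to $\Gamma(\bot)$.

Splitting preserves all three conditions. Let $\mathcal C$ be the finite set of all colours.

**Stage 2.** Proceed as in §4. Apply $\Box$L, $\Box$R and $\Diamond$L once per pending formula. For $\pi:\Diamond\varphi$ on the right, apply $\Diamond$R for every $A\subseteq\mathcal C$, with
$$\sigma_A=\pi^+[A],\qquad\rho_A=\{x\in\pi:C_x\cap A=\emptyset\}.$$
The side condition holds by (C2). The search terminates by the same multiset argument. (We count $\bot$ as a literal for the subformula property.)

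Let $L=(\Gamma\Rightarrow\Delta)$ be a leaf that is not an axiom. By (F) and inheritance of colours, $L$ satisfies (S1)–(S5), with (S1) also covering $\Box$. It also satisfies:

- **(S6)** If $\pi:\Diamond\varphi$ is in $\Gamma$, then $\sigma:\varphi$ is in $\Gamma$ for some $\sigma\subseteq\pi^+$ that covers $\pi$.
- **(S7)** If $\pi:\Diamond\varphi$ is in $\Delta$, then for every $A$, either $\sigma_A:\varphi$ or $\rho_A:\bot$ is in $\Delta$.

Let $W$ be the set of non-null variables of $L$, and let $R$ be the child relation on $W$. Make $p\in Q$ true at $x$ iff $s_x(p)=1$. Put $I(x)=\{x\}\cap W$. (If $W$ is empty, add an unused world.)

The first closure condition on null variables gives $I(x^+)=R[I(x)]$. The second makes all facts true. By (C2) and (C3), the colours of the successors of $x\in W$ are exactly the members of $C_x$.

Write $\operatorname{col}(T)$ for the set of colours occurring in $T\subseteq W$. The next lemma is an instance of team bisimulation invariance [13].

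**Lemma 9.** If $\operatorname{col}(T_1)=\operatorname{col}(T_2)$, then $T_1$ and $T_2$ satisfy the same formulas over $Q$.

*Proof.* Induct on the formula. The basic and Boolean cases are immediate.

For $U\subseteq T_1$, let $U^*$ be the set of members of $T_2$ with colour in $\operatorname{col}(U)$. Then $\operatorname{col}(U^*)=\operatorname{col}(U)$, and $T_1=U_1\cup U_2$ implies $T_2=U_1^*\cup U_2^*$. By symmetry, this handles $\to$ and $\otimes$.

The set $\operatorname{col}(R[T_i])=\bigcup_{x\in T_i}C_x$ is the same for $i=1,2$. This handles $\Box$.

Let $U$ witness $T_1\models\Diamond\varphi$, and let $U^\dagger$ be the set of members of $R[T_2]$ with colour in $\operatorname{col}(U)$. Then $\operatorname{col}(U^\dagger)=\operatorname{col}(U)$. The set $C_x$ meets $\operatorname{col}(U)$ for every $x\in T_1$, hence for every $x\in T_2$. So $U^\dagger$ witnesses $T_2\models\Diamond\varphi$. ∎

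We now show by induction on formulas that $I$ falsifies $L$. Basic formulas are treated as in Lemma 8. The cases covered by (S1)–(S3) and (S6) follow directly. Three cases remain.

- *Implication in $\Gamma$.* Any $U\subseteq I(\pi)$ has the same colours as $I(\pi[\operatorname{col}(U)])$. Apply (S4) and Lemma 9.
- *Tensor in $\Delta$.* Given $I(\pi)=U_1\cup U_2$, put $A=\operatorname{col}(U_1)\cup(\mathcal C\setminus\operatorname{col}(I(\pi)))$ and $B=\operatorname{col}(U_2)$. Then $I(\pi[A])$ and $I(\pi[B])$ have the same colours as $U_1$ and $U_2$, respectively. Apply (S5) and Lemma 9.
- *Diamond in $\Delta$.* Suppose $U$ witnesses $I(\pi)\models\Diamond\varphi$, and put $A=\operatorname{col}(U)$. Then $I(\sigma_A)$ has the same colours as $U$, so it satisfies $\varphi$. Every $x\in I(\pi)$ has a successor in $U$, so $I(\rho_A)=\emptyset$. This contradicts (S7) and the induction hypothesis.

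By (F), pulling $I$ back along the splittings on the branch gives an interpretation that falsifies the root. Hence GSM derives exactly the valid sequents. Weakening, contraction and cut over a fixed forest preserve validity, so they are admissible. This proves Theorem 2. ∎

No elementary time bound is possible here, because validity in modal team logic is non-elementary [14].

## 6. Complexity

Let the input have length $N$ and set of atoms $Q$. By locality and downward closure, a formula without $\sim$ is valid iff it holds in the full team $2^Q$.

### Upper bounds

Call a formula of PID$_\otimes$ *simple* if it is tensor-free, or is an implication with a tensor-free consequent. We use a coherence argument as in [15].

**Lemma 10.** If $\varphi$ is simple and $T\not\models\varphi$, then $U\not\models\varphi$ for some $U\subseteq T$ with $|U|\le|\varphi|$.

*Proof.* Induct on $\varphi$. A basic formula fails on a singleton, and a dependence atom fails on a pair. For $\wedge$, take a small counterexample to a failing conjunct. For $\sqcup$, take the union of small counterexamples to the two disjuncts; both fail there by downward closure.

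For $\psi\to\chi$, take a subteam satisfying $\psi$ but not $\chi$, and shrink it to a small counterexample to the tensor-free formula $\chi$. It still satisfies $\psi$, by downward closure. ∎

On teams of size at most $N$, recursive evaluation takes polynomial space. So tensor-free validity is in PSPACE.

Model checking for InqB is PSPACE-complete [16]. Given a team $T$, one can write in polynomial time a classical formula $\chi_T$, using $\neg$ and $\wedge$, that holds exactly in the subteams of $T$. Then $T\models\varphi$ iff $\chi_T\to\varphi$ is valid. This settles $t=0$.

For the general case, represent $T\subseteq2^Q$ by $2^{|Q|}$ Boolean variables. For each subformula $\psi$ with $r$ tensors we construct a quantified Boolean formula $F_\psi(T)$ expressing $T\models\psi$, with a prenex form in $\Pi_{2r}$. Prefixes of the same class can be merged block by block under conjunction and disjunction.

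- If $\psi$ is simple, $F_\psi$ is the conjunction of the conditions $U\not\subseteq T$, over all $U\not\models\psi$ with $|U|\le N$. This is correct by Lemma 10. It is quantifier-free, has size $2^{O(N^2)}$, and is computable in exponential time.
- Otherwise, for $\wedge$ and $\sqcup$, take the conjunction or disjunction of the two translations.
- For $\psi_1\otimes\psi_2$, take $\exists U_1\exists U_2\,(T=U_1\cup U_2\wedge F_{\psi_1}(U_1)\wedge F_{\psi_2}(U_2))$. Each $\psi_i$ has at most $r-1$ tensors, so this is in $\Sigma_{2r-1}\subseteq\Pi_{2r}$.
- For a non-simple $\psi_1\to\psi_2$, take $\forall U\,(U\not\subseteq T\vee\neg F_{\psi_1}(U)\vee F_{\psi_2}(U))$. Here $\psi_2$ contains a tensor, so $\neg F_{\psi_1}$ is in $\Sigma_{2r-2}$. The whole formula is in $\Pi_{2r}$.

The construction takes exponential time. Evaluating the result at $T=2^Q$ gives the upper bounds in Theorem 3(a) and (b).

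### Lower bounds

We use a theorem of Hannula, Kontinen, Lück and Virtema [17, §3]. Consider sentences consisting of $2t$ alternating blocks of quantifiers over Boolean functions $g_1,\dots,g_m$, the first block universal, followed by
$$\forall\vec z\ \beta(\vec z,g_1(\vec c_1),\dots,g_m(\vec c_m)).$$
Here $\beta$ is a propositional formula and each $\vec c_j$ is a tuple of variables from $\vec z$. Truth of such sentences is $\Pi_{2t}^{\rm EXP}$-complete for fixed $t\ge1$, and AEXP(poly)-complete when $t$ is unrestricted.

Merge the functions of block $i$ into a single $n$-ary function $f_i$. To do so, replace $g_j(\vec c_j)$ by $f_{i(j)}(\vec u_j)$, where $i(j)$ is the block of $g_j$. The tuple $\vec u_j$ consists of a fixed-length binary code of $j$, then $\vec c_j$, then padding zeros. We obtain an equivalent sentence
$$\Psi=\forall f_1\exists f_2\cdots\forall f_{2t-1}\exists f_{2t}\ \forall\vec z\ \beta\big(\vec z,f_{i(1)}(\vec u_1),\dots,f_{i(m)}(\vec u_m)\big).$$

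Simulating function quantifiers by dependence formulas follows [8, 9, 18]. What we need in addition is one tensor per existential block and none in the matrix.

Use the atoms $\vec z$ and $\vec y=y_1,\dots,y_m$. For each $i\le2t$, use $n$ further atoms $\vec a_i$ and one atom $b_i$. Write $\beta$ with $\neg$ and $\wedge$ only, read the constants $0,1$ as $\bot,\neg\bot$, and put $?q:=q\sqcup\neg q$. Define
$$\delta_i=\Big(\bigwedge_{q\in\vec a_i}?q\Big)\to\ ?b_i,$$
$$\mu=\Big(\neg\beta(\vec z,\vec y)\wedge\bigwedge_{q\in\vec z\vec y}?q\Big)\to\bigsqcup_{j\le m}\neg\big((\vec a_{i(j)}\leftrightarrow\vec u_j)\wedge(b_{i(j)}\leftrightarrow y_j)\big),$$
where $\leftrightarrow$ between tuples is taken componentwise. Finally, let
$$\varphi_\Psi=\delta_1\to\Big(\delta_2\otimes\big(\delta_3\to(\delta_4\otimes\cdots(\delta_{2t-1}\to(\delta_{2t}\otimes\mu))\cdots)\big)\Big).$$
This formula of InqB$_\otimes$ is computable in polynomial time and has exactly $t$ tensors.

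Let $T(f_1,\dots,f_k)$ be the team of all valuations of these atoms that satisfy $b_i=f_i(\vec a_i)$ for all $i\le k$. For $k=0$ this is the full team.

*The quantifiers.* Fix $T=T(f_1,\dots,f_{i-1})$ and write $T_f=T(f_1,\dots,f_{i-1},f)$. The formula $\delta_i$ says that $b_i$ is a function of $\vec a_i$. So a subteam of $T$ satisfies $\delta_i$ iff it is contained in some $T_f$. For downward-closed $\chi$ this gives
$$T\models\delta_i\to\chi\iff T_f\models\chi\text{ for all }f.$$
Moreover,
$$T\models\delta_i\otimes\chi\iff T_f\models\chi\text{ for some }f.$$
Indeed, $T$ is the disjoint union of $T_{1-f}$ and $T_f$, which gives the implication from right to left. Conversely, let $T=U_1\cup U_2$ with $U_1\models\delta_i$ and $U_2\models\chi$. Choose $f$ with $U_1\subseteq T_{1-f}$. Then $T_f\subseteq U_2$, so $T_f\models\chi$.

*The matrix.* Let $T=T(f_1,\dots,f_{2t})$, and let $T_{\vec e,\vec d}$ be the part of $T$ where $\vec z=\vec e$ and $\vec y=\vec d$. A nonempty subteam of $T$ satisfies the antecedent of $\mu$ iff it is contained in some $T_{\vec e,\vec d}$ with $\beta(\vec e,\vec d)=0$.

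Each tuple $\vec a_i$ takes all possible values in $T_{\vec e,\vec d}$. So the $j$-th disjunct of the consequent holds there iff $f_{i(j)}(\vec u_j(\vec e))\ne d_j$.

By downward closure, $T\models\mu$ iff every pair $(\vec e,\vec d)$ with $\beta(\vec e,\vec d)=0$ has $d_j\ne f_{i(j)}(\vec u_j(\vec e))$ for some $j$. This says exactly that $f_1,\dots,f_{2t}$ satisfy the part $\forall\vec z\,\beta(\dots)$ of $\Psi$.

Thus $\varphi_\Psi$ is valid iff $\Psi$ is true. This proves Theorem 3(a) and (b). ∎

### Optimal search in GS

A *test* on a variable $x$ is a cut on $x:\bot$. Consider the alternating procedure that performs Stage 1 of §4 and then repeats the following round at most $N+1$ times.

1. Test every variable, choosing the premises universally. Accept if the resulting sequent is an axiom.
2. Existentially choose an instance of a logical rule, and universally choose one of its premises.

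The procedure rejects if no rule applies or the rounds run out. Each splitting at most doubles the number of variables. So the procedure takes time $2^{O(N)}$ and makes $O(N)$ alternations. If it accepts, the root has a derivation with cuts and is valid.

Conversely, suppose the root is valid. Let $S$ be a non-axiom reached after step 1, and define $I_S$ as in §4. Let $S_1\supseteq S\theta$ be a non-axiom reached after step 1 of the next round. We claim that
$$I_{S_1}(x\theta)=I_S(x)\quad\text{for every variable }x\text{ of }S.\tag{$**$}$$
All members of $x\theta$ have the colour of $x$. If $x:\bot$ is on the left of $S$, they are all null. Otherwise $x:\bot$ is on the right. Since neither sequent is an axiom, $x$ is then non-null in $S$ and some member of $x\theta$ is non-null in $S_1$. This proves $(**)$.

Call a member of $S$ a *witness* if, under $I_S$, it is false and on the left, or true and on the right. In the first round a witness exists, since the root is valid. A witness is never basic, by the first paragraph of the proof of Lemma 8.

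In step 2, choose a witness as the principal formula. For $\to$L, choose $\sigma$ to denote a subteam that refutes the implication. For $\otimes$R, choose $\sigma,\tau$ to denote a split that satisfies the tensor. Such labels exist by the proof of Lemma 8.

Whichever premise is chosen, $(**)$ and the semantic clauses show that one of the new formulas is a witness in $S_1$. For $\to$R and $\otimes$L this uses $I_{S_1}(\pi')\cup I_{S_1}(\pi'')=I_S(\pi)$. Use that witness in the next round. The witnesses strictly decrease in size, so an axiom is reached within $N+1$ rounds. This proves Theorem 3(c). ∎

## References

1. F. Barbero, M. Girlando, V. Müller, F. Yang. Labelled sequent calculi for propositional team logics. AiML 2026. arXiv:2606.31860.
2. J. Chen, M. Ma. Labelled sequent calculus for inquisitive logic. LORI 2017.
3. V. Müller. *On the Proof Theory of Inquisitive Logic*. MSc thesis, University of Amsterdam, 2023.
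4. T. Litak, K. Sano. Bounded inquisitive logics: sequent calculi and schematic validity. TABLEAUX 2025.
5. A. Anttila, R. Iemhoff, F. Yang. A deep-inference sequent calculus for basic propositional team logic (without delving too deep). arXiv:2508.07509.
6. K. Sano, J. Virtema. Axiomatizing propositional dependence logics. arXiv:1410.5038.
7. M. Lück. Axiomatizations of team logics. arXiv:1602.05040.
8. J. Virtema. Complexity of validity for propositional dependence logics. arXiv:1406.6259.
9. M. Hannula. Validity and entailment in modal and propositional dependence logics. arXiv:1608.04301.
10. M. Hannula, J. Kontinen, J. Virtema, H. Vollmer. Complexity of propositional logics in team semantics. arXiv:1504.06135.
11. S. Negri, J. von Plato. *Structural Proof Theory*. Cambridge University Press, 2001.
12. L. Hella, J. Stumpf. The expressive power of modal logic with inclusion atoms. GandALF 2015.
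13. J. Kontinen, J.-S. Müller, H. Schnoor, H. Vollmer. A van Benthem theorem for modal team semantics. arXiv:1410.6648.
14. M. Lück. Canonical models and the complexity of modal team logic. arXiv:1709.05253.
15. I. Ciardelli, G. Grilletti. Coherence in inquisitive first-order logic. *Annals of Pure and Applied Logic* 173(9), 2022.
16. G. Grilletti, I. Ciardelli. Complexity of the model checking problem for inquisitive propositional and modal logic. arXiv:2403.14260.
17. M. Hannula, J. Kontinen, M. Lück, J. Virtema. On quantified propositional logics and the exponential time hierarchy. GandALF 2016. arXiv:1609.04097.
18. F. Yang. Expressing second-order sentences in intuitionistic dependence logic. *Studia Logica* 101, 2013.
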